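\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}{{\bf r}}
\begin{document}
\title{Nonlocality of Fock exchange in atoms and molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
It is proved that a bound closed-shell Hartree-Fock determinant can be an eigenstate of a one-electron Hamiltonian with a multiplicative potential only if all of its orbital energies are equal. The nuclei and the number of electrons are arbitrary, and no regularity is required of the potential. As a consequence, the optimized effective potential energy lies strictly above the restricted Hartree-Fock energy for every neutral or positively charged closed-shell atom or molecule with at least four electrons. The same inequality holds in unrestricted theory when either spin has exactly two electrons, or has at least two electrons and nondegenerate occupied levels. The closed-shell proof continues the orbitals to a singularity at complex distance. No density functional derivative is used.
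\end{abstract}
\maketitle

\section{Introduction}
The model of Kohn and Sham\cite{KS} implements Hohenberg-Kohn theory\cite{HK} with orbitals that share one multiplicative potential. Nesbet\cite{Nesbet} argued that a local density functional derivative can exist only if all occupied orbital energies are equal, and concluded that exact orbital equations need nonlocal potentials. That argument depends on how a functional is extended to unnormalized densities, and Lindgren and Salomonson\cite{LiSa} showed that the conflict disappears for another extension. One question raised in Ref.~\cite{Nesbet} does not depend on such a choice: can the Hartree-Fock (HF) determinant be generated by a local potential? The evidence cited there is numerical. Computed energies of the optimized effective potential (OEP)\cite{SH,TS} lie slightly above HF energies\cite{ALT}.

The closest rigorous work known to me is that of Ben-Haj-Yedder, Canc\`es and Le Bris\cite{BCL}. They formulated the OEP problem without reference to the potential, and treated its relation to HF theory for two radial orbitals about one nucleus. The survey of Canc\`es {\em et al.}\cite{CSSSD} also records a formal perturbation argument for a strict energy gap at infinitesimal repulsion (see also Ref.~\cite{IL}). Another argument\cite{AMSS} uses the slow common decay of HF orbitals\cite{HMS}. It requires certain exchange multipoles to be nonzero, and these vanish in beryllium, where the relevant exchange terms are exponentially small\cite{Cinal}.

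Here the question is settled for all closed-shell systems, at the physical interaction strength and without assumptions on symmetry or degeneracy. Equality of the orbital energies turns out to be a necessary condition for local exchange, and a strict OEP energy gap follows. Open shells are treated under a nondegeneracy condition. Unrestricted solutions that violate this condition are not covered, and no numerical lower bound on the gap is obtained. The results concern determinants. Whether a given {\em density} has a Kohn-Sham potential is a separate question, for which a correlated counterexample has recently been reported\cite{OAI}.

\section{Local potentials versus Fock exchange}
Rydberg units are used. Finitely many point nuclei, of total charge $Z$, produce the potential $V_0=-2\sum_kZ_k/|\br-{\bf R}_k|$ for $N$ electrons. The $n$ orthonormal occupied orbitals of one spin, real or complex, form a column vector $\phi\in H^2(\mathbb R^3)^n$. Define a matrix $W$ and a row vector $\chi$ by
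\begin{equation}\label{W}
W(\br)=2\int\frac{\phi(\br')\phi(\br')^\dagger}{|\br-\br'|}\,d^3\br',\qquad
\chi=-8\pi\phi^\dagger,\qquad\text{so that}\quad\Delta W=\phi\chi .
\end{equation}
The HF equations are
\begin{equation}\label{HF}
(-\Delta+V_0+V_h-W)\phi=\Lambda\phi .
\end{equation}
The eigenvalues of the constant hermitian matrix $\Lambda$ are the orbital energies. The Hartree potential is $V_h=\tr W_\uparrow+\tr W_\downarrow$ in unrestricted theory (UHF), and $V_h=2\tr W$ in restricted closed-shell theory (RHF), where $N=2n$.

A solution is called {\em bound} if all its orbital energies are negative. The orbitals then decay exponentially\cite{LS}. Hence $W$ is bounded and has a multipole expansion to all orders, with leading term $2/r$ times the unit matrix. Both $\phi$ and $W$ are real analytic away from the nuclei, by elliptic regularity\cite{Morrey}.

A spin channel is called {\em local} if there are a real function $V$ and a constant hermitian matrix $\Gamma$ such that
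\begin{equation}\label{KS}
(-\Delta+V)\phi=\Gamma\phi
\end{equation}
on some set of positive measure. This includes every determinant that is a ground or excited eigenstate of a local one-electron Hamiltonian. Three statements will be proved.

{\bf (A)} {\em If a bound RHF solution is local, then $\Lambda$ and $\Gamma$ are both multiples of the unit matrix.}

{\bf (B)} {\em If a channel with $n\ge2$ in a bound UHF solution is local, then one of the two highest eigenvalues of $\Gamma$ is degenerate, and $\Lambda$ has a degenerate eigenvalue.}

{\bf (C)} {\em Let $Z>N-1$. In restricted theory $E_{\rm OEP}>E_{\rm HF}$ for every even $N\ge4$. In unrestricted theory with given $N_\uparrow,N_\downarrow$, the same holds if either of these numbers is $2$, or if every HF minimizer has a channel with $n\ge2$ and distinct orbital energies.}

The exception in (A) is needed. If the occupied orbitals form a single complete atomic subshell, rotational invariance makes $W\phi$ a radial multiple of $\phi$, and the solution is local.

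Suppose from now on that a channel of a bound solution is local. Subtraction of Eqs.~(\ref{HF}) and (\ref{KS}) gives
\begin{equation}\label{M}
M\phi=v\phi,\qquad M=W-Q,\qquad Q=\Gamma-\Lambda,\qquad v=V_0+V_h-V .
\end{equation}
This is the relation assumed approximately in the localized HF method\cite{DSG}. It says that the analytic functions $\phi_i(M\phi)_j-\phi_j(M\phi)_i$ vanish on a set of positive measure, so they vanish identically. Thus $v$ and $V$ extend so that Eqs.~(\ref{KS}) and (\ref{M}) hold almost everywhere. The function $v$ is real and bounded because it is an eigenvalue of $M$. After a constant unitary transformation, $\Gamma$ is diagonal with entries $\Gamma_1\ge\Gamma_2\ge\cdots$. The indices that share one value $\Gamma_j$ form a {\em level}.

\section{Orbital functions at large distance}\label{sec:far}
Write $\br=r\omega$ with $\omega\cdot\omega=1$, and consider complex sectors
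\[
\Sigma=\{r\omega:\ |r|>R_0,\ |\arg r|<\theta_0,\ \omega\in\Omega\}.
\]
The first step is to show that, for a fixed complex neighborhood $\Omega$ of the unit sphere, every $\theta_0<\pi/2$ and large enough $R_0$, the functions $\phi,\chi,W$ are bounded and holomorphic in $\Sigma$. The method is exterior complex distortion\cite{Hunziker}. In UHF theory both spins are treated together.

Measure orbitals in $H^2$, and measure $W$, which vanishes at infinity, by the norm of $\Delta W$ in $L^{6/5}\cap L^2$. This norm controls $\sup|W|$. By the Calder\'on-Zygmund and Hardy inequalities it also controls $\nabla^2W$ and $r^{-1}\nabla W$ in $L^{6/5}\cap L^2$. Let $\eta(r/R)$ be a smooth cutoff, zero for $r<R$ and one for $r>2R$. The norms of $\eta\phi,\eta\chi,\eta W$ tend to zero as $R\to\infty$. These functions satisfy Eq.~(\ref{HF}), its adjoint and $\Delta W=\phi\chi$, with $\eta V_0$ in place of $V_0$ and with additional small sources supported in $R\le r\le2R$.

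Let $\zeta=\theta I+A$, where $A$ is a complex antisymmetric $3\times3$ matrix, $\|A\|<1$, $|{\rm Re}\,\theta|<1$ and $|{\rm Im}\,\theta|<\theta_0$. Let $p(r)$ rise from $0$ for $r\le3R$ to $1$ at large $r$, with $|rp'|+|r^2p''|\le\varepsilon$. For real $\zeta$, pull the equations back by the diffeomorphism $\br\mapsto e^{p\zeta}\br$. The sources are unchanged, and the Laplacian becomes
\[
e^{-2p\theta}\{\Delta+O(\varepsilon)\nabla^2+O(\varepsilon)r^{-1}\nabla\},
\]
where $\nabla^2$ denotes second derivatives. All coefficients are holomorphic in $\zeta$, and the nuclear term is $O(1/R)$.

Since $\Lambda<0$, the operator $e^{-i\,{\rm Im}\,\theta}(-\Delta-e^{2p\theta}\Lambda)$ has coercive real part, uniformly in $\zeta$ and $p$. It therefore has a uniformly bounded inverse from $L^2$ to $H^2$. The remaining terms are small or quadratic. For small $\varepsilon$ and large $R$, contraction gives a unique small solution, holomorphic in $\zeta$. For real $\zeta$ it must be the pulled-back solution. Where $p=1$, this continues $\phi(e^\zeta\br)$, $\chi(e^\zeta\br)$ and $W(e^\zeta\br)$ boundedly in $\zeta$. The dilation and two rotations serve as local coordinates, and the local continuations agree by the identity theorem. This proves the claim.

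Below, $\Sigma$ is shrunk slightly whenever an interior estimate is used. Apply the two-constants theorem, in the variables $(\log r,\omega)$, to the difference between $W$ and a long partial sum of its multipole series. It follows that the expansion holds to all orders in $\Sigma$.

The meromorphic function $v=(M\phi)_1/\phi_1$ is still an eigenvalue of $M$ in $\Sigma$. It is therefore bounded, and hence holomorphic. Since $Q$ is hermitian, $v-2/r$ lies within $O(r^{-2})$ of an eigenvalue of $-Q$, which is the same throughout $\Sigma$ by continuity. Add a constant to $V$ and $\Gamma$ so that this eigenvalue is zero. Then
\begin{equation}\label{tail}
v=\frac2r+O(r^{-2}),\qquad \tilde V:=V+\frac{2q}{r}=O(r^{-2}),\qquad q=Z-N+1 .
\end{equation}

A lower bound on the orbitals follows by the method of Kato\cite{Kato}. Suppose that a combination $u$ of orbitals of level $\Gamma_j$ is $O(e^{-\alpha_1r})$ for real $\br$, with $\alpha_1>0$ and $\alpha_1^2+\Gamma_j>0$. Take $0<\alpha<\alpha_1$ with $\alpha^2+\Gamma_j>0$, and put $w=r^{l+1}e^{\alpha r}u$ for $l\ge0$. With scalar products over angles and primes for radial derivatives, define
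\[
{\cal E}(r)=r^2\|w'\|^2+\big(w\,\big|\,(\alpha r+l)^2+l+r^2(\Gamma_j-V)+\Delta_\omega\,\big|\,w\big).
\]
Equation~(\ref{KS}) gives
\[
{\cal E}'\ge\big(w\,\big|\,2(\alpha^2+\Gamma_j)r-(r^2V)'\,\big|\,w\big).
\]
Since $(r^2V)'$ is bounded, ${\cal E}'\ge0$ beyond a radius independent of $l$. Since ${\cal E}\to0$ at infinity, ${\cal E}\le0$ there. But on a sphere where $u\not\equiv0$, ${\cal E}$ is positive for large $l$. Hence $u=0$. Because the orbitals decay exponentially, it follows that $\Gamma_j=-\kappa_j^2$ with $0<\kappa_1\le\kappa_2\le\cdots$. It also follows that no nonzero combination within a level decays at an exponential rate greater than its $\kappa_j$.

Now set
\[
\phi_j=e_j(r)z_j,\qquad e_j(r)=r^{\nu_j-1}e^{-\kappa_jr},\qquad\nu_j=q/\kappa_j .
\]
Equation~(\ref{KS}) becomes
\begin{equation}\label{z}
2(\kappa_j-\nu_j/r)z_j'=z_j''+r^{-2}[\Delta_\omega+\nu_j(\nu_j-1)]z_j-\tilde Vz_j .
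\end{equation}
Each $z_j$ is polynomially bounded in $\Sigma$. To see this, cut off $\phi_j(e^\zeta\br)$ at small $r$, with $\theta$ imaginary, and apply the Green function of $-\Delta+e^{2\theta}\kappa_j^2$. Its modulus is the Yukawa kernel with exponent $\mu=\kappa_j\cos|\theta|$. This gives a majorant $h$ that vanishes at infinity and satisfies $(-\Delta+\mu^2)h\le Ch/r$ at large $r$. The maximum principle gives $h\le Cr^Pe^{-\mu r}$ for some $P$.

If $z_j=O(r^P)$, Cauchy estimates in Eq.~(\ref{z}) give $z_j'=O(r^{P-2})$. Iteration yields
\begin{equation}\label{asym}
\phi_j=e_j(r)\,[f_j(\omega)+O(1/r)]\quad\text{in }\Sigma ,
\end{equation}
with $f_j$ holomorphic. The same holds for $\chi_j$, with amplitude $-8\pi\bar f_j$ on the real sphere.

Suppose that $f_j\equiv0$. Repeat the last step $l$ times, shrinking the domain in $(\log r,\omega)$ by an amount of order $1/l$ each time. A bound $|z_j|\le B_k|r|^{-k}$ with $k<l$ gives $|z_j'|\le Cl^2B_k|r|^{-k-2}$, and so $B_{k+1}=Cl^2B_k/(k+1)$. Thus $|z_j|\le(C'l/r)^l$ for all $l$ and large real $r$. The choice $l\approx r/(eC')$ makes $z_j$ exponentially small, contrary to the lower bound. The argument applies to combinations as well, so {\em the amplitudes $f_j$ within each level are linearly independent}.

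Finally, Eqs.~(\ref{M}) and (\ref{tail}) give $Q\phi=(W-v)\phi=O(r^{-2})|\phi|$. Independence of the amplitudes shows that the columns of $Q$ belonging to the highest level vanish, and so do the corresponding rows. Such a level will be called {\em unshifted}. Its orbitals are also canonical HF orbitals with a common energy.

\section{Nondegenerate levels in unrestricted theory}
Let $w$ be a linear combination of entries of $W$ whose multipoles all vanish, and suppose that $\Delta w=O(r^Pe^{-\mu r})$ in $\Sigma$, with $\mu>0$. Then
\begin{equation}\label{flat}
w=\mu^{-2}\Delta w+O(r^{P-1}e^{-\mu r}).
\end{equation}
For the proof, cut off $w(e^\zeta\br)$ at small $r$, with $\theta$ imaginary. The result decreases faster than any power, so its Laplacian is orthogonal to all harmonic polynomials. The first $l$ multipole terms may therefore be subtracted from the kernel in its Coulomb integral. The remaining kernel is at most $Cl(r'/r)^l/|\br-\br'|$, as is seen by treating $r'/r\le1-1/l$ and $r'/r>1-1/l$ separately. The choice $l\approx\mu r\cos|\theta|$ shows that $u=e^{\mu r}w$ is polynomially bounded in $\Sigma$. By Cauchy estimates, $\mu^2u-e^{\mu r}\Delta w$ obeys any polynomial bound on $u$ improved by a factor $1/r$. Iteration proves Eq.~(\ref{flat}).

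If the highest level is degenerate, (B) holds because that level is unshifted. Suppose then that $\kappa_1<\kappa_2$, and work in an open real cone where no $f_j$ vanishes. For $j\ge2$, row $j$ of Eq.~(\ref{M}) shows that $W_{j1}$ is exponentially small in the cone. Its multipoles therefore vanish, and Eq.~(\ref{flat}) gives
\begin{equation}\label{Wj1}
W_{j1}\sim\frac{\phi_j\chi_1}{(\kappa_1+\kappa_j)^2}.
\end{equation}
The same rows now give $Q\phi=O(r^{-2}e_2)$, so the second level is also unshifted. If it is degenerate, (B) again holds.

Otherwise the rows $j\ge3$ show in the same way that $W_{j2}=O(e_2e_j)$. Divide rows 1 and 2 by $\phi_1$ and $\phi_2$, respectively, and use Eq.~(\ref{Wj1}):
\[
v=W_{11}+O(e_2^2),\qquad
v=W_{22}+\frac{\phi_1\chi_1}{(\kappa_1+\kappa_2)^2}\,[1+o(1)] .
\]
Thus $W_{11}-W_{22}\sim\phi_1\chi_1/(\kappa_1+\kappa_2)^2$. This difference has no multipoles, and its Laplacian is $\phi_1\chi_1-\phi_2\chi_2$. Equation~(\ref{flat}) then gives $W_{11}-W_{22}\sim\phi_1\chi_1/(2\kappa_1)^2$. The two results require $\kappa_1=\kappa_2$. This contradiction proves (B).

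\section{Continuation of closed-shell orbitals}\label{sec:cont}
With degenerate levels, multipole terms can survive and conceal the exponentially small terms just used. For an RHF solution they can be made negligible by continuing to a point where $W$ is infinite. In this section and the next, the solution is restricted and local, and $\Gamma$ is assumed to have at least two levels.

A standard majorant method will be used three times. For a power series in $y=(y_1,y_2)$, put $\|X\|_\lambda=\sum_\alpha|X_\alpha|\lambda^{|\alpha|}$ and $D_a=\partial/\partial y_a$. This norm is submultiplicative, and $\sum_a\|D_aX\|_\lambda=\partial_\lambda\|X\|_\lambda$. Consider an analytic system
\[
\dot X=F(\tau,y,X)+\sum_aG_a(\tau,y,X)D_aX .
\]
If $\dot\lambda\le-\max_a\|G_a\|_\lambda$, the terms $G_aD_aX$ can be omitted in estimating the growth of $\|X\|_{\lambda(\tau)}$. The resulting bounds also hold for the ordinary differential equations obtained by truncating in degree. Compactness then gives a solution for as long as the bounds persist. By the Cauchy-Kovalevskaya theorem, with uniqueness among solutions that are $C^1$ in $\tau$ and holomorphic in $y$\cite{Nishida}, this solution is the analytic continuation of the initial one. All analytic identities, including Eq.~(\ref{M}), persist along it.

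Choose a real direction $\omega_0$ at which no $f_j$ vanishes. Take holomorphic angular coordinates $y$ centered there, and an initial radius $\lambda_0$ so small that all $f_j$ and $1/f_j$ are holomorphic for $|y_a|\le2\lambda_0$. For large $s$, follow the line
\[
r=is+x,\qquad \varepsilon s\ge x\ge\beta\log s+t_0,\qquad
\beta=\max_j\frac{\nu_j-1}{\kappa_j},
\]
with $\tau=\varepsilon s-x$. The line starts in $\Sigma$ if $\theta_0$ is close enough to $\pi/2$. The expected size of the orbitals is $m=\max_js^{\nu_j-1}e^{-\kappa_jx}$. It grows at least as fast as $e^{\kappa_1\tau}$, and never exceeds $e^{-\kappa_1t_0}$ on the line.

Consider a segment on which this maximum is attained at an index $i$ of an unshifted level, as it is initially. Use $v=(W\phi)_i/\phi_i$ to close the equations. With $w=(rW-2)/s$, they consist of Eq.~(\ref{z}), its counterpart for $\chi$, and
\begin{gather*}
\ddot w=-r^{-2}\Delta_\omega w+(r/s)\phi\chi,\\
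\tilde V=V_0+2Z/r+(s/r)\{2\tr w-(w\phi)_i/\phi_i\}.
\end{gather*}
Write them as a first-order system in three groups of unknowns:
\begin{align*}
&\text{group 0:}\quad w;\\
&\text{group 1:}\quad z_j-f_j+\dot z_j/(2\kappa_j),\quad\dot z_j,\quad s^{-1}D_a(z_j-f_j),\quad\text{and likewise for }\chi;\\
&\text{group 2:}\quad \dot w,\quad s^{-1}D_aw .
\end{align*}
Let $N_0,N_1,N_2$ be the sums of the norms in each group.

The derivative terms stay within their groups, and their coefficients are at most $L/s$, with $L$ independent of $\varepsilon$. Take $\dot\lambda=-L/s$, and fix $\varepsilon$ so small that $\lambda\ge\lambda_0/2$ throughout. The term $-2\kappa_j\dot z_j$ damps $\dot z_j$, and it cancels in the equation for the first unknown of group 1. While $N_1$ is small, $\|\phi_j/\phi_i\|\le C$ and $\|\tilde V\|\le C(s^{-2}+N_0)$. Hence
\[
\dot N_0\le N_2,\qquad\dot N_1\le C(N_1/s+s^{-2}+N_0),\qquad\dot N_2\le C(N_2/s+m^2).
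\]
By Sec.~\ref{sec:far}, the initial values are $O(s^{-2})$, $O(s^{-1})$ and $O(s^{-3})$, respectively. Integration gives
\begin{equation}\label{bounds}
N_2\le C(s^{-3}+m^2),\qquad N_0\le C(s^{-2}+m^2),\qquad N_1\le C(s^{-1}+m^2).
\end{equation}
The constants do not depend on $t_0$ or $s$. If both are large, $N_1$ stays small and the continuation proceeds.

The maximizing level can change only at $x=\beta'\log s$, for finitely many $\beta'>\beta$. There $m\to0$ as $s\to\infty$. By Eq.~(\ref{bounds}), $Q\phi/m=(W-v)\phi/m\to0$ at $x=\beta'\log s+t$, for each $t\ge0$. Along a subsequence this gives $\sum_ja_je^{-\kappa_jt}f_j(\omega)Q_{kj}=0$ for all $k$. The sum runs over the levels tied at $\beta'$, and $a_j$ is a phase common to each level. Independence of the exponentials and of the amplitudes shows that all these levels are unshifted. The estimates can thus be continued with a new index $i$, and Eq.~(\ref{bounds}) holds on the whole line. The continuations for neighboring $s$ fit together into holomorphic functions of $r$.

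Take the third axis along $\omega_0$, and from now on use Cartesian coordinates
\[
\br=(y_1,y_2,r_s-t),\qquad r_s=is+\beta\log s .
\]
On bounded sets $r=r_s-t+O(1/s)$ and $\omega=\omega_0+O(1/s)$. By Eq.~(\ref{bounds}) and Montel's theorem, $\phi,\chi,W,v$ converge along a sequence $s\to\infty$, locally uniformly for ${\rm Re}\,t<-t_0-1$ and $y\in\mathbb C^2$. Cauchy estimates in $\omega$ show that the limits are independent of $y$.

Let $J=\{j:\nu_j-1=\beta\kappa_j\}$ and $\kappa=\min_J\kappa_j$. The level with exponent $\kappa$ is the last maximizing one, so it is unshifted. The limiting orbitals vanish outside $J$. For $j,k\in J$ and $t\to-\infty$,
\[
\phi_j\sim c_je^{\kappa_jt},\qquad\chi_j\sim\tilde c_je^{\kappa_jt},\qquad
W_{jk}\sim\frac{c_j\tilde c_k\,e^{(\kappa_j+\kappa_k)t}}{(\kappa_j+\kappa_k)^2},
\]
where the last relation follows from $W''=\phi\chi$ and $W\to0$. All $c_j$ and $\tilde c_j$ are nonzero. The sum $S$ of $\tilde c_jc_j$ over the level $\kappa$ is a nonzero multiple of $\sum|f_j(\omega_0)|^2$.

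In fact $J$ is a single level. Let $j\in J$ have the largest $\kappa_j$. Each limiting orbital is a multiple of the solution of $u''=(\kappa_k^2+V)u$ that behaves as $e^{\kappa_kt}$. Thus $(Q\phi)_j$ is a combination of such solutions with distinct exponents not exceeding $\kappa_j$. It equals $[(W-v)\phi]_j=o(e^{\kappa_jt})$, so it vanishes. Row $j$ of Eq.~(\ref{M}) now gives $v\sim Se^{2\kappa t}/(\kappa+\kappa_j)^2$, while a row of the level $\kappa$ gives $v\sim Se^{2\kappa t}/(2\kappa)^2$. Hence $\kappa_j=\kappa$.

A complex translation of $t$ makes $S=\tilde cc=1$. The limit is then
\[
\phi=cg,\qquad\chi=\tilde cg,\qquad W=c\tilde c\,V,\qquad v=V,
\]
where
\begin{equation}\label{ode}
g''=(\kappa^2+V)g,\qquad V''=g^2,
\end{equation}
with $g\sim e^{\kappa t}$ and $V=O(e^{2\kappa t})$ as $t\to-\infty$. The corresponding Volterra equations determine $g$ and $V$ uniquely. Both are positive and increasing for real $t$.

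The function $d=g-V-\kappa^2$ obeys $d''=-gd$. Therefore $d^2+d'^2/g$ decreases from its initial value $\kappa^4$. It follows that $g''=g^2+O(g)$ and $g'^2=\frac23g^3+O(g^2)$. So $g$ diverges at a finite $t=T$, with
\begin{equation}\label{pole}
g\sim V\sim6(T-t)^{-2},\qquad g'\sim V'\sim12(T-t)^{-3}.
\end{equation}

By assumption there is an index $b$ with $\kappa_b\ne\kappa$. Its orbital tends to zero as $s\to\infty$, so it is rescaled. By Eq.~(\ref{bounds}), a constant multiple $\psi$ of $\phi_b$ converges to the solution of $\psi''=(\kappa_b^2+V)\psi$ that behaves as $e^{\kappa_bt}$. This limit is positive and increasing. The ratio $h=\psi/g$ satisfies $(g^2h')'=(\kappa_b^2-\kappa^2)g^2h$. Since $g$ increases, Gronwall's inequality bounds $h$ and $h'$ near $T$. If $h(T)$ were zero, the same equation would give $h=O((T-t)^3)$ and $\psi\to0$. Hence $h(T)>0$.

Finally, convergence of $U=(\phi,\chi,\psi,W)$ extends to a complex neighborhood of every real $t<T$, uniformly for bounded $y$. To see this, close the equations by $v=\chi M\phi/(\chi\phi)$, whose denominator is $g^2\ne0$ on the limiting solution. Let $X$ be the difference between $(U,\nabla U)$ and that solution. On a compact real interval and on nearby parallel segments, the majorant method gives $d\|X\|/dt\le C\|X\|+o(1)$ with $\dot\lambda$ constant. The initial radius may be taken as large as needed, and the initial norm tends to zero.

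\section{Incompatibility of distinct orbital energies}
The singularity in Eq.~(\ref{pole}) persists for finite $s$. Related singular surfaces are known for nonlinear wave equations\cite{KL,KaLi}. A direct proof for the present system is given here.

The equations have the form $\Delta U={\cal N}(U)+{\cal L}(\br,U)$, where
\[
{\cal N}(U)=({\cal V}\phi,\,{\cal V}\chi,\,{\cal V}\psi,\,\phi\chi),\qquad
{\cal V}=2\tr W-\frac{\chi W\phi}{\chi\phi}.
\]
The term ${\cal N}$ is homogeneous of degree two in $U$. The term ${\cal L}$, which contains $\Gamma$, $Q$ and $V_0$, is homogeneous of degree one, with coefficients bounded uniformly in $s$.

Let $\ell(U)=\tr W$. Write $\partial_0=\partial_t$ and $\partial_1,\partial_2$ for the Cartesian derivatives, and define $\sigma,Y,P_\mu,k_\mu$ by
\[
\ell(U)=6\sigma^{-2},\qquad Y=\sigma^2U,\qquad P_\mu=\sigma^3\partial_\mu U,\qquad
k_\mu=\partial_\mu\sigma=-\tfrac1{12}\ell(P_\mu).
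\]
Use $(\sigma,y)$ as coordinates. Then $\partial_0=k_0\partial_\sigma$ and $\partial_a=D_a+k_a\partial_\sigma$. With $\vartheta=\sigma\partial_\sigma$, the unknown $X=(Y,P,t)$ satisfies
\begin{equation}\label{hodo}
\begin{gathered}
k_0(\vartheta-2)Y=P_0,\qquad k_0\vartheta t=\sigma,\\
k_0(\vartheta-3)P_a-k_a(\vartheta-3)P_0=\sigma D_aP_0,\\
\sum_\mu k_\mu(\vartheta-3)P_\mu={\cal N}(Y)+\sigma^2{\cal L}(\br,Y)-\sigma\sum_aD_aP_a .
\end{gathered}
\end{equation}
These equations can be solved for $\vartheta X$ near $k=(-1,0,0)$. By Eq.~(\ref{pole}), the limiting solution tends as $\sigma\to0$ to the point $X_*$ given by
\[
Y_*=6(c,\tilde c,h(T),c\tilde c),\qquad P_0=2Y_*,\qquad P_a=0,\qquad t=T .
\]

Drop for the moment the terms with an explicit factor $\sigma$. The resulting autonomous system is
\[
\vartheta Y=2Y+P_0/k_0,\qquad\vartheta P_\mu=3P_\mu+k_\mu{\cal N}(Y)/(k\cdot k),\qquad\vartheta t=0 .
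\]
It has a manifold of equilibria through $X_*$, of dimension $2n+3$:
\begin{equation}\label{equil}
Y=(\hat\phi,\hat\chi,\hat\psi,\hat\phi\hat\chi/6),\qquad\hat\chi\hat\phi=36,\qquad
P_\mu=-2k_\mu Y,\qquad k\cdot k=1 ,
\end{equation}
with $\hat\psi$ and $t$ arbitrary.

This manifold attracts as $\sigma$ decreases. The derivative ${\cal N}'$ at $Y_*$ acts on the pair of linear forms $(\delta(\chi\phi),\delta{\cal V})$ by the matrix $\left(\begin{smallmatrix}6&72\\1&0\end{smallmatrix}\right)$, whose eigenvalues are $12$ and $-6$. On the common kernel of these forms it is triangular, with eigenvalue $6$ of multiplicity $2n$ and eigenvalue $0$ of multiplicity $n^2-1$. The linearized system is
\begin{align*}
\vartheta\,\delta Y&=2\,\delta Y-\delta P_0+\tfrac16\ell(\delta P_0)Y_*,\\
\vartheta\,\delta P_0&=3\,\delta P_0-{\cal N}'\delta Y+\tfrac12\ell(\delta P_0)Y_*,\\
\vartheta\,\delta P_a&=3\,\delta P_a-\tfrac12\ell(\delta P_a)Y_*,\qquad\vartheta\,\delta t=0 .
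\end{align*}
Without the terms in $\ell$, the first two lines have exponents $p$ for which $(p-2)(p-3)$ is an eigenvalue of ${\cal N}'$. In the order above, these are
\[
\{-1,6\},\qquad\{(5\pm i\sqrt{23})/2\},\qquad\{0,5\},\qquad\{2,3\}.
\]
The terms in $\ell$ form a rank-one map onto $(Y_*,3Y_*)$, the eigenvector for $p=-1$. Since $\ell(Y_*)=6$, they move this exponent to $2$ and leave the others unchanged. Each $\delta P_a$ has one exponent $0$, and its other exponents equal $3$. Thus zero has multiplicity $2n+3$, and every other exponent has real part at least $2$.

Choose holomorphic coordinates $(X',X'')$ centered at $X_*$, in which the manifold (\ref{equil}) is $X''=0$. With $\tau=-\log\sigma$, the full system (\ref{hodo}) reads
\[
\dot X'=A(X)X''+\sigma R',\qquad\dot X''=-B(X)X''+\sigma R'' .
\]
Here $R'$ and $R''$ are affine in $D_aX$, with uniformly bounded analytic coefficients. The spectrum of $B(X_*)$ has real part at least $2$. Choose a vector norm in which $e^{-\tau B(X_*)}$ has norm at most $e^{-7\tau/4}$. For a large constant $L$, and with $\dot\lambda$ a sufficiently negative multiple of $\sigma$, the majorant method gives
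\begin{equation}\label{stable}
\frac{d}{d\tau}\big(\|X'\|+L\|X''\|\big)\le(C-\tfrac32L)\|X''\|+C'\sigma\le C'\sigma
\end{equation}
as long as these norms are small.

Let $\varepsilon_1>0$ be arbitrarily small. Choose first a small $\sigma_0$, and then a large $s$ in the convergent sequence. By Sec.~\ref{sec:cont}, the surface $\sigma=\sigma_0$ is a graph over $|y_a|\le2$, on which $X$ is as close to $X_*$ as desired. Start Eq.~(\ref{stable}) there with $\lambda=1$. Since $\int\sigma\,d\tau=\sigma_0$, the HF solution continues to all $0<\sigma\le\sigma_0$ and $|y_a|\le1/2$, with
\begin{equation}\label{close}
|X-X_*|\le\varepsilon_1 .
\end{equation}

From here on $s$ is fixed and $y$ is near $0$. Cauchy estimates bound $R'$ and $R''$, so $d|X''|/d\tau\le-\frac32|X''|+C\sigma$. Hence $X''=O(\sigma)$, and $\partial_\sigma X$ is bounded together with its $y$ derivatives. In particular $X$ has a limit at $\sigma=0$, which lies on the manifold (\ref{equil}).

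The locality condition can now be evaluated on this surface. Choose $i\in J$ and put $\xi=\phi/\phi_i$, which is a holomorphic function of $X$. Equation~(\ref{KS}) gives
\begin{equation}\label{one}
\Delta\xi+2\nabla\log\phi_i\cdot\nabla\xi=-(\Gamma+\kappa^2)\xi .
\end{equation}
The tangential gradient $\nabla_T=\nabla-k(k\cdot\nabla)/(k\cdot k)$ contains only the derivatives $D_a$. Write $\nabla\xi=\nabla_T\xi+ku$. Since $\nabla\log\phi_i=-2k/\sigma+O(1)$, Eq.~(\ref{one}) reads $\partial_\sigma u-4u/\sigma=O(1)$. Therefore $u=O(\sigma)$, and Eq.~(\ref{one}) then shows that $\Delta\xi$ is bounded.

Let $\alpha$ be the row vector that sends a column $a$ to $a_b-\xi_ba_i$, so that $\alpha\phi=0$. Apply $\Delta$ and then $\alpha$ to $M\xi=v\xi$. The terms containing $\Delta M=\phi\chi$ and $\Delta v$ drop out, leaving
\begin{equation}\label{two}
2\alpha\nabla M\cdot\nabla\xi+\alpha M\Delta\xi=2\nabla v\cdot\nabla\xi_b+v\Delta\xi_b .
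\end{equation}
By Eq.~(\ref{equil}), $\sigma^2v=6+O(\sigma)$ and $\sigma^2M=\xi\gamma+O(\sigma)$, where $\gamma=\sigma^4\phi_i\chi/6$ is a row vector. Consequently
\[
\sigma^2\alpha M=O(\sigma),\qquad
\sigma^2\alpha\nabla M=(\nabla_T\xi_b)\gamma+k\,O(1)+O(\sigma).
\]
Divide Eq.~(\ref{two}) by $v\xi_b$, eliminate $\Delta\xi_b$ by Eq.~(\ref{one}), and let $\sigma\to0$. Normal components disappear because $k\cdot\nabla\xi=O(\sigma)$. Since $\xi_b$ is a nonzero constant times $\psi/\phi_i$, the result is
\begin{equation}\label{end}
\kappa_b^2-\kappa^2=\Big[\tfrac13\gamma\nabla_T\xi-2\nabla_T\log\frac{v}{\phi_i}\Big]\cdot\nabla_T\log\frac{\psi}{\phi_i}
\qquad\text{at }\sigma=0 .
\end{equation}

At $\sigma=0$, the quantities $\gamma$, $\xi$, $v/\phi_i$ and $\psi/\phi_i$ are fixed holomorphic functions of $X$, and the last two are nonzero at $X_*$. By Eq.~(\ref{close}) and Cauchy estimates, the right side of Eq.~(\ref{end}) at $y=0$ is at most $C\varepsilon_1^2$ in modulus, with $C$ independent of $s$ and $\sigma_0$. The left side is a fixed nonzero number, and $\varepsilon_1$ was arbitrary. This contradiction shows that $\Gamma$ has only one level. That level is the highest, so it is unshifted. Hence $Q=0$ and $\Lambda=\Gamma$, which proves (A).

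\section{Optimized effective potentials in exact-exchange theory}
Admit every real potential whose positive part is locally integrable and whose negative part is in $L^{3/2}+L^\infty$. The energy $E_{\rm OEP}$ is the infimum of the HF energy over determinants formed from the $n$ lowest eigenfunctions of such a potential, whenever these exist. In unrestricted theory each spin has its own potential. The infimum is not assumed to be attained, so limits of such determinants must be considered.

For $Z>N-1$, every HF minimizing sequence has a subsequence that converges in $H^1$ to a bound solution. The argument is that of Lieb and Simon\cite{LS} and Lions\cite{Lions}, and is recalled here in its restricted form. The energy is
\[
E=2\sum_j(\phi_j|-\Delta+V_0|\phi_j)
+2\iint\frac{2|\phi(\br)|^2|\phi(\br')|^2-|\phi(\br')^\dagger\phi(\br)|^2}{|\br-\br'|}\,d^3\br\,d^3\br' .
\]
The nuclear term is weakly continuous in $H^1$, and the last integrand is nonnegative. Hence $E$ attains its minimum on the relaxed set $\int\phi\phi^\dagger\le1$. Take the minimizing orbitals to be orthogonal.

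By dilating a fixed $(n+1)$-dimensional space of smooth radial functions, choose a normalized $u$ that is orthogonal to these orbitals and supported in $R<r<2R$. Replace one $\phi_j$ by $\phi_j+tu$, and consider the coefficient of $t^2$ in $E$. The kinetic term is $O(R^{-2})$, exchange with the other orbitals is nonpositive, and the Coulomb energy of $\bar\phi_ju$ is $o(1/R)$. By Newton's theorem the coefficient is at most
\[
-4(Z-N+1)(u|r^{-1}|u)+o(1/R),
\]
which is negative for large $R$. So no minimizing orbital has norm less than one. For canonical orbitals, the normalized variation $\sqrt{1-t^2}\,\phi_j+tu$ adds $-2\Lambda_{jj}$ to this coefficient, so $\Lambda_{jj}<0$.

A weak limit of a minimizing sequence minimizes the relaxed problem. It is therefore orthonormal and bound. The norms and kinetic energies converge, so convergence is strong in $H^1$. The unrestricted case is the same, with no interaction of an orbital with itself.

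Suppose now that $E_{\rm OEP}=E_{\rm HF}$. Then OEP determinants converge in $H^1$ to a bound HF minimizer. In each occupied channel, number the OEP orbitals upward in energy $\epsilon_j$. The lowest can be chosen nonnegative\cite{LL}. As in Ref.~\cite{BCL}, eliminate the potential to obtain the distributional identities
\begin{equation}\label{weak}
\nabla\cdot(\phi_1\nabla\phi_j-\phi_j\nabla\phi_1)=(\epsilon_1-\epsilon_j)\phi_1\phi_j .
\end{equation}
The limiting orbitals are analytic off the nuclei, so their products do not vanish identically. Testing Eq.~(\ref{weak}) against a suitable fixed function shows that each difference $\epsilon_j-\epsilon_1$ converges. Equation~(\ref{weak}) thus holds in the limit. Every occupied channel of the minimizer is therefore local, with the real potential $V=\Delta\phi_1/\phi_1$.

By Eq.~(\ref{M}), $V-V_0$ is bounded. The nonnegative eigenfunction $\phi_1$ must then be the nondegenerate ground state of $-\Delta+V$. So $\Gamma$ has at least two distinct eigenvalues whenever $n\ge2$. In restricted theory this contradicts (A). For an unrestricted channel with $n=2$ both eigenvalues of $\Gamma$ are simple, which contradicts (B). A local channel with $n\ge2$ and distinct HF orbital energies also contradicts (B). This proves (C).

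\end{document}
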